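\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\hn}{\mathbf H_n}
\newcommand{\Sp}{\mathrm{Sp}_n}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\BB}{\mathbb B}
\newcommand{\sS}{\mathscr S}
\newcommand{\cg}{\mathbf c_\Gamma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fL}{\mathfrak L}
\newcommand{\size}[1]{\sup(S^n_k(#1))}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

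\begin{document}

\title[The size of spaces of Siegel cusp forms]{The $L^\infty$-size of spaces of Siegel cusp forms, uniformly in the weight and the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the supremum of the Bergman kernel of Siegel cusp forms of degree $n$, for every congruence subgroup and every even weight $k\ge k_0(n)$, with constants depending only on $n$. In level $N$ it lies between $k^{3n(n+1)/4}$ and $N^{n(n+1)/2-1}k^{3n(n+1)/4}$, and both extremes occur. This sharpens a theorem of Das for $n\le2$ and corrects it for $n\ge3$. For $\Gamma_0^{(n)}(N)$, with $n$ and $N$ arbitrary, the order is $N^{\lfloor n^2/4\rfloor/2}k^{3n(n+1)/4}$. For $\Gamma_1^{(2)}(p)$ it involves the least quadratic non-residue modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The sup-norm problem asks how large an $L^2$-normalised automorphic form can be. For holomorphic forms one may first sum over an orthonormal basis. This gives the Bergman kernel, for which it is reasonable to ask for the true order of magnitude. In degree one its supremum is $O(k^{3/2})$, uniformly over the subgroups of finite index in the modular group \cite{FJK}. We study the dependence on the group in higher degree.

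\subsection{The size of the space}
Let $\Gamma\subset\Gamma_n:=\Sp(\z)$ be a congruence subgroup of level $N$, and let $S^n_k(\Gamma)$ be the space of cusp forms of weight $k$ on the Siegel half space $\hn$. The Petersson product is not divided by the volume. With $F$ running over an orthonormal basis and $Z=X+iY$, put
\[
\BB_{k,\Gamma}(Z)=\sum\nolimits_F\det(Y)^k|F(Z)|^2,\qquad \size\Gamma=\sup_{Z\in\hn}\BB_{k,\Gamma}(Z).
\]
Throughout the paper
\[ d=n(n+1)/2, \]
and implied constants depend only on $n$ unless indicated otherwise. Das \cite[Conjectures 1.1, 1.2]{Da} conjectured that the size $\size\Gamma$ has order $k^{3d/2}$ for fixed $\Gamma$, and order $1$ for fixed $k$.

\subsection{Earlier results}
In level one, Das and Krishna \cite{DK} proved the lower bound $k^{3d/2}$, and for $n=2$ a matching upper bound up to $k^\epsilon$. The main theorem of Das \cite[Theorem 1.5]{Da} asserts that
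\begin{equation}\label{das}
\size\Gamma\ll_\epsilon N^{n^2/2+\epsilon}k^{3d/2}\qquad(k\ge2n+2),
\end{equation}
along with a lower bound which is $\gg k^{3d/2}$ for several standard groups. An upper bound free of $N$ is stated there for principal congruence subgroups (Theorem 1.6), and for all groups when $k$ exceeds a power of $N$ (Theorem 1.7). Kramer and Mandal \cite{KM} state such a bound for all subgroups of finite index. Precise results for a fixed quotient with cusps of rank one are in \cite{AMM,Zh}.

\subsection{Main results}
Call $\Gamma$ \emph{weakly neat} if no root of unity other than $1$ is an eigenvalue of an element of $\Gamma$. Examples are $\Gamma^{(n)}(N)$ for $N\ge3$ and $\Gamma^{(n)}_1(N)$ for $N\geq5$. Let $k_0=k_0(n)$ be a sufficiently large integer. We call $k$ \emph{admissible} for $\Gamma$ if $k\ge k_0$ and either $k$ is even or $\Gamma$ is weakly neat.

For a conjugate $G$ of $\Gamma$ in $\Gamma_n$, let $\sS_G$ be the lattice of $S$ with $t(S):=\smat1S01\in G$, and let $|\sS_G|$ be its index in $\Sym_n(\z)$. Let $\Lambda_G$ be the set of positive definite matrices in the dual of $\sS_G$ under the trace pairing. Put
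\[
\cg=\max_G\max_{T\in\Lambda_G}|\sS_G|^{-1}\det(T)^{-(n+1)/2}.
\]
This is the constant of \cite[\S6]{Da}, with a Fourier coefficient of a Poincar\'e series omitted.

\begin{thm}[Sharp level exponent]\label{thm-sharp}
For every congruence subgroup $\Gamma$ of level $N$ and every admissible $k$,
\[
k^{3d/2}\ll\cg\,k^{3d/2}\ll\size\Gamma\ll N^{d-1}k^{3d/2}.
\]
The last inequality holds for all $k\ge1$. It is attained in every level: for
\[
\Gamma=\Gamma^\sharp(N):=\Gamma^{(n)}(N)\cdot\{t(S)\mid S\in\Sym_n(\z),\ \tr S\equiv0\bmod N\}
\]
one has $\cg\ge N^{d-1}$.
\end{thm}

For $n\le2$ the upper bound improves \eqref{das}. For $n\ge3$ we have $d-1>n^2/2$, so \eqref{das} cannot hold for all groups; see Remark~\ref{rmk-das}. For every $n\ge2$ the theorem also disproves the level conjecture, \cite[Theorem 1.7]{Da}, and the uniformity assertion of \cite{KM}. Our proofs use no result from these two papers.

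The next theorem gives the order for each individual group. Let $\rho$ be the distance on $\hn$ for the metric $\frac14\tr(Y^{-1}dZ\,Y^{-1}d\overline Z)$. For $x\in\fg:=\mathrm{Lie}\,\Sp(\R)$ and $Z=g\langle i1_n\rangle$, put
\[
\mu_Z(x)=\tfrac12\tr(B-C),\qquad\text{where }g^{-1}xg=\smat ABC{-A^t}.
\]
This is the moment map, and it does not depend on the choice of $g$. We call $Z$ \emph{$k$-balanced} for $\Gamma$ if $\mu_Z(\log\gamma)=0$ for every unipotent $\gamma\in\Gamma$ with $\rho(Z,\gamma Z)\le1/k$.

\begin{thm}[Order of magnitude for every group]\label{thm-exact}
For every congruence subgroup $\Gamma$ and every admissible $k$,
\[
\size\Gamma\asymp k^d\sup_{Z\ k\text{-balanced}}\#\{\gamma\in\Gamma\mid\rho(Z,\gamma Z)\le k^{-1/2}\}.
\]
The upper bound holds for all $k\ge k_0$.
\end{thm}

The right side is a lattice point count with no oscillation. It can be much larger than $\cg k^{3d/2}$ (Remark~\ref{rmk-c}). For the classical groups we evaluate it.

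\begin{thm}[Classical groups]\label{thm-class}
Put $r=\lfloor n/2\rfloor$.
\begin{enumerate}
\item[(i)] For every $N$ and every $k\ge k_0$ with $nk$ even,
\[\size{\Gamma_0^{(n)}(N)}\asymp N^{r(n-r)/2}\,k^{3d/2}.\]
\item[(ii)] If $N$ is square-free, $n\not\equiv2\bmod4$ and $k$ is admissible,
\[\size{\Gamma_1^{(n)}(N)}\asymp N^{r(r+1)/2}\,k^{3d/2}.\]
\item[(iii)] Let $p\ge5$ be prime, and let $D_p$ be the least $D\ge1$ such that $-D$ is a square modulo $p$. For all $k\ge k_0$,
\[\sup(S^2_k(\Gamma_1^{(2)}(p)))\asymp p\,D_p^{-3/2}\,k^{9/2}.\]
\end{enumerate}
All three upper bounds hold for every $k\ge1$, and that of \textup{(ii)} for every $n$.
\end{thm}

If $p\equiv3\bmod4$, then $D_p$ is the least quadratic non-residue. Vinogradov's conjecture for these primes is therefore equivalent to the size in (iii) being $p^{1+o(1)}$ for fixed $k$.

Some condition on the weight is needed for the lower bounds, since $S^n_k(\Gamma_n)$ vanishes for small $k$ and for odd $nk$. We do not optimise $k_0$. When $k$ is odd and $\Gamma$ is not weakly neat, we do not determine the order in general, beyond the less explicit description in Proposition~\ref{prop-peak}.

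\subsection{Remarks on the method}
At a point where some cusp form is largest, the geometric side of the Bergman kernel has no significant cancellation (Section~\ref{sec-peak}). Up to bounded distance these points are the balanced ones (Section~\ref{sec-exact}). The link between large values of the kernel and the holonomy of short loops appears for complex hyperbolic manifolds in \cite{Su}. For Theorem~\ref{thm-class} we combine Kempf's instability flag with the product formula, a device known from the study of tensor products of Hermitian lattices \cite{Ch}.

\section{Notation and setting}

We refer to \cite{Kl} for Siegel modular forms. The groups $\Gamma_0^{(n)}(N)$ and $\Gamma_1^{(n)}(N)$ consist of the $\smat ABCD\in\Gamma_n$ with $C\equiv0$, respectively $C\equiv A-1\equiv0$, modulo $N$. We omit the superscript. ``Bounded'' means bounded in terms of $n$, and $c,c'$ denote positive constants depending only on $n$. For $F$ of weight $k$ put $\|F(Z)\|=\det(Y)^{k/2}|F(Z)|$.

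\subsection{Matrices and reduced points}
Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the standard basis, $E$ the span of the $e_j$, and $\mathsf P$ the stabiliser of $E$. Its elements are the $t(S)m(R)$, where $m(R)=\diag(R,R^{-t})$. Let $\mathsf B\supset\mathsf U$ be the subgroups in which $R$ is upper triangular, respectively upper unitriangular. Let $\mathfrak p$ and $\fn$ be the Lie algebras of $\mathsf P$ and $\mathsf U$. Put $x_S=\log t(S)=t(S)-1$, and let $E_{jj}$ denote a diagonal matrix unit.

Given $Z$, write $Y=RR^t$ with $R$ upper triangular, and put $b_Z=t(X)m(R)$. Let $\|x\|_Z$ be the Frobenius norm of $b_Z^{-1}xb_Z$. Then $|\mu_Z(x)|\ll\|x\|_Z$ and $\|x_S\|_Z=\|R^{-1}SR^{-t}\|$. Moreover
\begin{equation}\label{mu}
\mu_Z\smat AS0{-A^t}=\tfrac12\tr(Y^{-1}S)+\tr(Y^{-1}AX).
\end{equation}
Moving $Z$ a bounded distance changes the forms $Y$ and $\|\cdot\|_Z$ by bounded factors. The function $\log\det Y$ is Lipschitz.

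Call $Z$ \emph{reduced} if it is at bounded distance from a point $i\diag(y_1,\dots,y_n)$ with $y_1\ge\dots\ge y_n\ge1$. The implied bound will be enlarged finitely many times, and $k_0$ is chosen last. By reduction theory every point is $\Gamma_n$-equivalent to a reduced one. The kernel and the notion of a balanced point are invariant under $(\Gamma,Z)\mapsto(g^{-1}\Gamma g,g^{-1}Z)$. As in \cite{Da}, we may thus take $Z$ reduced at the cost of replacing $\Gamma$ by a conjugate $G$.

Write $J(g,Z)=\det(CZ+D)$. There is a constant $y_0$ such that
\begin{equation}\label{eis}
\sum_{\sigma\in\mathsf P(\z)\backslash\Gamma_n,\ \sigma\notin\mathsf P}|J(\sigma,Z)|^{-s}\le\tfrac12\qquad(Y\ge y_01_n,\ s\ge n+2).
\end{equation}
Indeed, for $s=n+2$ the series converges uniformly in vertical strips and each term tends to $0$ as $y_0\to\infty$ \cite[\S5]{Kl}. Larger $s$ follow.

\subsection{The Bergman kernel}
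Put
\[
\Phi(Z,W)=\frac{(\det Y\det\im W)^{1/2}}{|\det((W-\overline Z)/2i)|},\qquad
h(g,Z)=\frac{\det Y}{\det((gZ-\overline Z)/2i)\,J(g,Z)}.
\]
Both are invariant under $\Sp(\R)$, acting on $g$ by conjugation, and $|h(g,Z)|=\Phi(Z,gZ)$. For $Z=i1_n$ and $W=i\diag(e^{2\rho_j})$ we have $\rho^2=\sum\rho_j^2$ and $\Phi=\prod(\cosh\rho_j)^{-1}$. Hence
\begin{equation}\label{phi}
e^{-\rho^2/2}\le\Phi\le(\cosh\rho)^{-1}.
\end{equation}
Also $h(g,i1_n)^{-1}=\det\frac12(A+D-iB+iC)$. It follows that $h(g^{-1},Z)=\overline{h(g,Z)}$, so $\arg h(e^x,Z)$ is an odd function of $x$. Its Taylor expansion gives, for small $\|x\|_Z$,
\begin{equation}\label{phase}
\arg h(e^x,Z)=\mu_Z(x)+O(\|x\|_Z^3).
\end{equation}

For $k>2n$ the function $\Phi(Z,\cdot)^k$ is integrable, and
\[
K_Z(W)=\det(Y)^{k/2}\sum_{\gamma\in\Gamma}\det\Big(\frac{\gamma W-\overline Z}{2i}\Big)^{-k}J(\gamma,W)^{-k}
\]
is a cusp form. There is a constant $a\asymp k^d$ such that for all $F\in S^n_k(\Gamma)$ \cite[\S6]{Kl}
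\begin{equation}\label{repr}
a\langle F,K_Z\rangle=\det(Y)^{k/2}F(Z),\qquad
\BB_{k,\Gamma}(Z)=a^2\langle K_Z,K_Z\rangle=a\sum_{\gamma\in\Gamma}h(\gamma,Z)^k.
\end{equation}
Note that $\|K_Z(W)\|\le\sum_\gamma\Phi(W,\gamma Z)^k$.

\subsection{Counting short elements}
Put
\[
\nu(Z,s)=\#\{\gamma\in\Gamma\mid\rho(Z,\gamma Z)\le s\},\qquad\nu_k(Z)=\nu(Z,k^{-1/2}).
\]
Let $s\le1$ and $s'\ge s$. Covering a ball of radius $s'$ by balls of radius $s/2$ gives, for any $W$,
\begin{equation}\label{pack}
\#\{\gamma\in\Gamma\mid\rho(W,\gamma Z)\le s'\}\ll(s'/s)^{2d}e^{cs'}\nu(Z,s).
\end{equation}
In particular $\nu_k\asymp\nu_\ell$ if $k\asymp\ell$. On the shell $j\le\sqrt k\rho<j+1$ we have $\Phi^{k/2}\le e^{-c'j}$. Summing over the shells gives $\sum_\gamma\Phi(W,\gamma Z)^{k/2}\ll\nu_k(Z)$ for large $k$. Therefore, for large $k$ and all $s\ge0$,
\begin{equation}\label{tail}
\sum_{\rho(W,\gamma Z)\ge s}\Phi(W,\gamma Z)^k\ll(\cosh s)^{-k/2}\nu_k(Z).
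\end{equation}

\begin{lem}\label{lem-unip}
\begin{enumerate}
\item[(a)] If $x\in\fg$ is nilpotent, then $\rho(Z,e^xZ)\asymp\|x\|_Z$ as long as either side is bounded.
\item[(b)] If $\Gamma$ is weakly neat, $\gamma\in\Gamma$ and $\rho(Z,\gamma Z)\le c$, then $\gamma$ is unipotent.
\item[(c)] If $Z$ is reduced, $\gamma\in\Gamma_n$ is unipotent and $\rho(Z,\gamma Z)\le c$, then $\gamma\in\mathsf U$.
\item[(d)] We have $\nu_k(Z)\asymp\#\{\gamma\in\Gamma\text{ unipotent}\mid\|\log\gamma\|_Z\le k^{-1/2}\}$. The order of $\nu_k(Z)$ does not change if $Z$ moves a bounded distance, or if $\Gamma$ is replaced by a subgroup of bounded index.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the Iwasawa decomposition we may conjugate so that $Z=i1_n$ and $x\in\fn$. The map $x\mapsto e^xZ$ is a closed embedding of $\fn$.

(b) The eigenvalues of $\gamma$ have modulus at most $e^{c}$, which leaves finitely many characteristic polynomials. For small $c$ all eigenvalues therefore have modulus $1$. They are roots of unity by Kronecker's theorem.

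(c) The matrix $(2n)!\log\gamma$ is integral. At $Z=i\diag(y_j)$, conjugation by $b_Z^{-1}$ multiplies each coordinate outside $\fn$ by a factor $\ge1$. For small $c$ these coordinates must vanish.

(d) If $\Gamma'\subset\Gamma$, splitting into cosets gives $\nu_\Gamma(Z,s)\le[\Gamma:\Gamma']\nu_{\Gamma'}(Z,2s)$. With \eqref{pack} this proves the last claim. The first follows from (a), (b) and \eqref{pack} on taking $\Gamma'=\Gamma\cap\Gamma(3)$. The second follows from the first, (a) and \eqref{pack}, since the norms at the two points are comparable.
\end{proof}

\section{The Bergman kernel at a maximum of a cusp form}\label{sec-peak}

Call $Z$ a \emph{peak} of weight $k$ if $\|F(\cdot)\|$ attains its maximum at $Z$ for some non-zero $F\in S^n_k(\Gamma)$.

\begin{prop}\label{prop-peak}
For all $k\ge1$ and all $Z$ we have $\BB_{k,\Gamma}(Z)\ll k^d\nu_k(Z)$. If $k\ge k_0$ and $Z$ is a peak, then $\BB_{k,\Gamma}(Z)\gg k^d\nu_k(Z)$. If $S^n_k(\Gamma)\ne0$, then $\BB_{k,\Gamma}$ attains its supremum at a peak.
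\end{prop}

\begin{proof}
Recall that $\BB_{k,\Gamma}(Z)$ is the maximum of $\|F(Z)\|^2/\langle F,F\rangle$. The kernel tends to $0$ at infinity, so it has a maximum point. That point is a peak of its extremal form.

For a cusp form $F$, the holomorphic function
\begin{equation}\label{f}
f(W)=F(W)\det\big((W-\overline Z)/2i\big)^k\det(Y)^{-k/2}
\end{equation}
satisfies $|f(W)|=\|F(W)\|\Phi(Z,W)^{-k}$. Apply the mean value inequality in the bounded model centred at $Z$, and use \eqref{phi}:
\[
\|F(Z)\|^2\ll k^d\int_{\rho(Z,W)\le k^{-1/2}}\|F(W)\|^2\ll k^d\,\nu(Z,2k^{-1/2})\langle F,F\rangle.
\]
This proves the upper bound.

Now let $Z$ be a peak of $F$. By \eqref{repr}, $1\le a\int_{\Gamma\backslash\hn}\|K_Z(W)\|$. Let $\Omega\subset\Gamma\backslash\hn$ be the image of the ball of radius $sk^{-1/2}$ about $Z$. By unfolding, the complement of $\Omega$ contributes at most $2a\int_{\rho\ge sk^{-1/2}}\Phi^k$. Summing over shells as before, this is at most $1/2$ for a large constant $s$. The Cauchy--Schwarz inequality then gives
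\[
1/4\le\vol(\Omega)\,\BB_{k,\Gamma}(Z).
\]
Almost every point of $\Omega$ has at least $\nu_k(Z)/2$ preimages in the ball of radius $(s+1)k^{-1/2}$. Hence $\vol(\Omega)\nu_k(Z)\ll k^{-d}$.
\end{proof}

A peak of $F$ is also a peak of $F^{k_0}$. So the proposition gives $\size\Gamma\ll\sup(S^n_{k_0k}(\Gamma))$ for all $k\ge1$; compare \cite[\S9]{Da}. It thus suffices to prove the upper bounds in large weight. \emph{From now on $k\ge k_0$.}

\begin{lem}\label{lem-hol}
If $Z$ is a peak of weight $k$, $x$ is nilpotent and $e^x\in\Gamma$, then
\[\dist(k\mu_Z(x),2\pi\z)\ll\sqrt k\,\|x\|_Z.\]
\end{lem}

\begin{proof}
We may assume $\|x\|_Z\le ck^{-1/2}$. Normalise \eqref{f} by $f(Z)=1$. Then $|f(W)|\le e^{k\rho(Z,W)^2/2}$, so the differential of $f$ vanishes at $Z$. Cauchy's estimate gives $f(W)=1+O(k\rho^2)$ for $\rho\le k^{-1/2}$. Modularity of $F$ gives $f(\gamma Z)=h(\gamma,Z)^{-k}$. By \eqref{phase}, the distance in question is $O(k\|x\|_Z^2)$.
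\end{proof}

\begin{lem}\label{lem-pos}
If $|\arg h(\gamma,Z)^k|\le1$ for all $\gamma\in\Gamma$ with $\rho(Z,\gamma Z)\le k^{-2/5}$, then $\|K_Z(Z)\|\gg\nu_k(Z)$ and $\BB_{k,\Gamma}(Z)\gg k^d\nu_k(Z)$.
\end{lem}

\begin{proof}
These terms of \eqref{repr} have positive real part. It is $\gg1$ when $\rho\le k^{-1/2}$, by \eqref{phi}. The other terms sum to $O(e^{-ck^{1/5}}\nu_k(Z))$, by \eqref{tail}.
\end{proof}

\section{Proof of Theorem~\ref{thm-exact}: balanced points}\label{sec-exact}

\subsection{Integral points}
Let $L_G\subset\fn$ be the additive group generated by $\log(G\cap\mathsf U)$. It is a lattice, because $(2n)!L_G$ is integral. Call $Z$ \emph{$k$-integral} for $G$ if $k\mu_Z(L_G)\subset2\pi\z$. We pass between peaks and balanced points through integral points.

\begin{lem}\label{lem-M}
There is an integer $M=M(n)\geq1$ such that $\exp(ML_G)\subset G$ for all $G$.
\end{lem}

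\begin{proof}
The group $G\cap\mathsf U$ is a quotient of the free nilpotent group $\mathcal N$ of class $2n$ on $n^2$ generators. The quotient map is linear in logarithmic coordinates. By a theorem of Moore \cite{Mo}, the logarithm of a lattice in a simply connected nilpotent Lie group lies between two additive lattices. So $L_1\subset\log\mathcal N\subset L_2$, and we take $M=[L_2:L_1]$.
\end{proof}

The next lemma is a form of Khinchin's transference principle.

\begin{lem}\label{lem-round}
Let $L$ be a lattice in a Euclidean space of bounded dimension. Let $\xi$ be a linear form with $\dist(\xi(x),\z)\le\eta\|x\|$ for all $x\in L$. Then there is a linear form $\xi'$, integral on $L$, with $\|\xi-\xi'\|\ll\eta$.
\end{lem}

\begin{proof}
For a reduced basis $x_j$ of $L$, the dual basis satisfies $\|x_j^*\|\ll\|x_j\|^{-1}$. Let $\xi'(x_j)$ be an integer nearest to $\xi(x_j)$.
\end{proof}

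\begin{lem}\label{lem-move}
There is a constant $c_1>0$ with the following property. Let $\kappa\asymp\ell$ be positive, and suppose that $\dist(\kappa\mu_Z(x),2\pi\z)\le c_1\kappa\|x\|_Z$ for all $x\in L_G$. Then there is an $\ell$-integral point at bounded distance from $Z$.
\end{lem}

\begin{proof}
Lemma~\ref{lem-round} gives $\xi\in\fn^*$ with $\xi(L_G)\subset2\pi\z$ and $\|\xi/\kappa-\mu_Z|_\fn\|_Z\ll c_1$. By \eqref{mu}, the differential of $W\mapsto\mu_W|_\fn$ at $i1_n$ sends $\dot X+i\dot Y$ to the form
\[(A,S)\mapsto\tr(A\dot X)-\tfrac12\tr(\dot YS).\]
Here $A$ is strictly upper triangular, so the differential is onto $\fn^*$. The image of the unit ball thus contains a fixed neighbourhood of $\mu_{i1_n}|_\fn$. Transport this by $b_Z$, which normalises $\fn$. For small $c_1$ we find $Z'=X'+iY'$ with $\rho(Z,Z')\le1$ and $\kappa\mu_{Z'}|_\fn=\xi$. By \eqref{mu}, the point $X'+i(\ell/\kappa)Y'$ is $\ell$-integral.
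\end{proof}

\begin{prop}\label{prop-near}
Let $Z$ be reduced.
\begin{enumerate}
\item[(a)] If $Z$ is a peak of weight $k$, there is a $k$-integral point at bounded distance.
\item[(b)] If $Z$ is $k$-integral, there is a $k$-balanced point at bounded distance.
\item[(c)] If $Z$ is $k$-balanced and $\ell\asymp k$, there is an $\ell$-integral point at bounded distance.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemmas~\ref{lem-hol} and~\ref{lem-M}, Lemma~\ref{lem-move} applies with $\kappa=Mk$.

(b) Put $Z'=X+iY/q$ for a large constant integer $q$. Let $e^x\in G$ be unipotent with $\rho(Z',e^xZ')\le1/k$. Then $x\in L_G$ by Lemma~\ref{lem-unip}(c), so $k\mu_{Z'}(x)\in2\pi q\z$ by \eqref{mu}. On the other hand $k\mu_{Z'}(x)=O(1)$, independently of $q$. Hence it vanishes.

(c) Let $x\in L_G$. If $\|x\|_Z\le c/k$ with $c$ small, then $e^{Mx}\in G$ moves $Z$ by at most $1/k$, so $\mu_Z(x)=0$. Otherwise $c_1\kappa\|x\|_Z\ge\pi$ for $\kappa=\pi k/(cc_1)$. In both cases the hypothesis of Lemma~\ref{lem-move} holds.
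\end{proof}

\subsection{The upper bound}
By Proposition~\ref{prop-peak}, $\size\Gamma\ll k^d\nu_k(Z)$ for a peak $Z$, unless the space is zero. We may take $Z$ reduced. By (a) and (b) there is a $k$-balanced point at bounded distance. By Lemma~\ref{lem-unip}(d), $\nu_k$ has the same order there.

\subsection{The lower bound for weakly neat groups}\label{ss-neat}
By Proposition~\ref{prop-near}(c) and Lemma~\ref{lem-unip}(d), it suffices to prove $\BB_{k,G}(Z)\gg k^d\nu_k(Z)$ at a reduced $k$-integral point. If $\gamma\in G$ and $\rho(Z,\gamma Z)\le k^{-2/5}$, then $\log\gamma\in L_G$ by Lemma~\ref{lem-unip}(b),(c). So $\arg h(\gamma,Z)^k=O(k^{-1/5})$ by \eqref{phase}, and Lemma~\ref{lem-pos} applies.

\subsection{The lower bound in even weight}
Now let $G$ be arbitrary and $k$ even. Put $m=[\Gamma_n:\Gamma(3)]!$ and write $k=m\ell+k'$ with $n+2\le k'<n+2+m$. Then $k'$ is even and bounded, and $\ell\asymp k$. By Proposition~\ref{prop-near}(c), we may replace the given balanced point by a reduced $\ell$-integral point $Z$. By Proposition~\ref{prop-peak}, it suffices to find a peak of weight $k$ at bounded distance from the orbit $GZ$. Let $\rho_W$ denote the distance from $W$ to that orbit.

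\emph{Step 1: a form of weight $m\ell$.} The group $G'=G\cap\Gamma(3)$ is weakly neat, and $Z$ is $\ell$-integral for it. Let $F_1\in S^n_\ell(G')$ be its kernel $K_Z$, divided by $\nu_\ell(Z)$. By \S\ref{ss-neat} and \eqref{tail},
\begin{equation}\label{loc}
\|F_1(Z)\|\gg1,\qquad\|F_1(W)\|\ll(\cosh\rho_W)^{-\ell/2}.
\end{equation}
The power sums $P_j=\sum_{\sigma\in G'\backslash G}(F_1|_\ell\sigma)^j$ lie in $S^n_{j\ell}(G)$. By Newton's identities, $\|P_j(Z)\|\gg1$ for some $1\le j\le[G:G']$. Then $F_2=P_j^{m/j}\in S^n_{m\ell}(G)$ also satisfies \eqref{loc}.

\emph{Step 2: adjusting the weight.} Let $\mathcal E(W)=\sum_{\sigma\in\mathsf P(\z)\backslash\Gamma_n}J(\sigma,W)^{-k'}$ be the Siegel Eisenstein series. Put
\[F=\det(Y)^{-k'/2}F_2\,\mathcal E\in S^n_k(G),\]
where $Y=\im Z$ is fixed. For $\tau\in\mathbf H_1$ let $Z_\tau=X+\tau Y$. As $Z$ is reduced, $sY\ge y_01_n$ for a constant $s\geq1$. So $|\mathcal E(Z_{is})|\ge1/2$ by \eqref{eis}.

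The majorant $\sum_\sigma\det(\im\sigma W)^{k'/2}$ of $\|\mathcal E(W)\|$ is $\Gamma_n$-invariant and has Lipschitz logarithm. By \eqref{eis} it is $O(\det(Y)^{k'/2})$ at $Z_{is}$. Hence
\begin{equation}\label{decay}
\|F(W)\|\ll e^{c\rho_W}(\cosh\rho_W)^{-\ell/2}.
\end{equation}

\emph{Step 3: locating the peak.} Fix a closed disc in $\mathbf H_1$ with $i$ and $is$ in its interior. On it, the holomorphic functions
\[\phi_1(\tau)=\det(Y)^{m\ell/2}F_2(Z_\tau),\qquad\phi_2(\tau)=\mathcal E(Z_\tau)\]
are bounded by $e^{ck}$. Also $|\phi_1(i)|\gg1$ and $|\phi_2(is)|\gg1$. The functions $ck-\log|\phi_j|$ are non-negative and superharmonic, and the Poisson kernels at $i$ and $is$ are bounded below. So both functions have mean $O(k)$ over the boundary circle. At some point of that circle we therefore have $|\phi_1\phi_2|\ge e^{-O(k)}$.

Thus $\max\|F\|\ge e^{-O(k)}$. Since $\ell\asymp k$, \eqref{decay} shows that $\rho_W$ is bounded at every peak $W$ of $F$. This proves Theorem~\ref{thm-exact}. \qed

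\section{Proof of Theorem~\ref{thm-sharp}: the level exponent}

\subsection{The upper bound}\label{ss-upper}
Let $Z$ be a reduced peak for $G$. By Proposition~\ref{prop-peak} we must bound $\nu_k(Z)$. Let $\omega$ be the least positive integer with $\omega E_{11}\in\sS_G$; it divides $N$. By \eqref{mu}, $\mu_W(x_{\omega E_{11}})\neq0$ for all $W$. There is a $k$-balanced point at bounded distance from $Z$, so $\omega/y_1\asymp\|x_{\omega E_{11}}\|_Z\gg1/k$. That is,
\begin{equation}\label{height}
y_1\ll\omega k.
\end{equation}
By Lemma~\ref{lem-unip}, $\nu_k(Z)$ is at most a constant times the number of $t(S)m(U)\in G\cap\mathsf U$ with
\begin{equation}\label{box}
s_{ij}\ll\sqrt{y_iy_j/k}\quad(i\le j),\qquad u_{ij}\ll\sqrt{y_i/(ky_j)}\quad(i<j).
\end{equation}
For $i<j$ the number of pairs $(s_{ij},u_{ij})$ is
\[
\ll\big(1+\sqrt{y_iy_j/k}\big)\big(1+\sqrt{y_i/(ky_j)}\big)\ll1+y_1/\sqrt k\ll\omega\sqrt k.
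\]
Each $s_{jj}$ with $j\geq2$ also takes $O(\omega\sqrt k)$ values. All these entries together determine $s_{11}$ modulo $\omega$, which leaves $O(\sqrt k)$ values for it. Hence
\begin{equation}\label{omega}
\nu_k(Z)\ll\omega^{d-1}k^{d/2}\le N^{d-1}k^{d/2}.
\end{equation}

\subsection{The lower bounds}
Choose $G$ and $T$ attaining $\cg$; this is possible because $2NT$ is integral. After conjugating $G$ we may assume that $T$ is Minkowski reduced. Then $T\asymp\diag(t_{11},\dots,t_{nn})$ with $t_{11}\le\dots\le t_{nn}$. Moreover $t_{nn}\ll1$, since otherwise $T-E_{nn}$ would lie in $\Lambda_G$ and have smaller determinant.

We first show $\cg\gg1$, by an argument of Macbeath \cite{Ma}. If $V\ne0$ and $-T<V<T$, then $\det(T+V)\det(T-V)<\det(T)^2$. By minimality of $\det T$, no such $V$ lies in the dual of $\sS_G$. The convex body $-T<V<T$ has volume $\asymp\det(T)^{(n+1)/2}$. So Minkowski's theorem gives $\det(T)^{(n+1)/2}\ll|\sS_G|^{-1}$.

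Next we construct an integral point. By Lemma~\ref{lem-M}, the form $x_S\mapsto M\tr(TS)$ is integral on $L_G\cap\{x_S\}$. This is a direct summand of $L_G$, so the form extends to $\xi\in\fn^*$ integral on $L_G$. Put $Y=kT^{-1}/(4\pi M)$. A nilpotent matrix that is skew for a definite form is zero. Hence $A\mapsto Y^{-1}A+A^tY^{-1}$ is injective on strictly upper triangular matrices. By duality and \eqref{mu}, there is $X$ such that $k\mu_Z|_\fn=2\pi\xi$ at $Z=X+iY$.

Conjugating $G$ by an integral translation makes $X$ bounded and leaves $\sS_G$ unchanged. Then $Z$ is reduced and $k$-integral. By Proposition~\ref{prop-near}(b) and Theorem~\ref{thm-exact}, $\size\Gamma\gg k^d\nu_k(Z)$. The ellipsoid $\|x_S\|_Z\le k^{-1/2}$ has volume $\asymp k^{-d/2}\det(Y)^{(n+1)/2}$. Counting the points of $\sS_G$ in it by the pigeonhole principle, we get
\begin{equation}\label{transl}
\nu_k(Z)\gg|\sS_G|^{-1}\det(T)^{-(n+1)/2}k^{d/2}\qquad\text{whenever }Y\asymp kT^{-1}.
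\end{equation}
This gives $\size\Gamma\gg\cg k^{3d/2}$.

Finally, $G=\Gamma^\sharp(N)$ has level $N$, $|\sS_G|=N$ and $N^{-1}1_n\in\Lambda_G$. So its constant is at least $N^{d-1}$. \qed

\begin{rmk}\label{rmk-das}
The proof of \eqref{das} uses the estimate \cite[Lemma 3.4]{Da}
\[\#\{T\in\Lambda_G\mid\tr(TY)\le ck\}\ll|\sS_G|\,k^d\det(Y)^{-(n+1)/2}.\]
For $G=\Gamma^\sharp(N)$ and $Y=(ckN/n)1_n$, the set contains $N^{-1}1_n$, whereas the right side is $O(N^{1-d})$. So this step fails for $n\ge2$.
\end{rmk}

\begin{rmk}\label{rmk-c}
The size is not always of order $\cg k^{3d/2}$. Take $n=3$, a prime $p\ge5$ and a unipotent Jordan block $U$. Let $\Gamma$ be generated by $\Gamma(p)$ and $m(U)$. If $\gamma\in\Gamma\setminus\Gamma(p)$, then $(\gamma-1)^2\not\equiv0\bmod p$. So $\sS_G=p\,\Sym_3(\z)$ for all $G$, and $\cg\asymp1$. At $Z=i\diag(p,\sqrt p,1)$, a unipotent element of $\Gamma$ with displacement at most $1/k$ lies in $\mathsf U$ and has $S=0$. Thus $Z$ is $k$-balanced by \eqref{mu}. Counting powers of $m(U)$ gives $\size\Gamma\gg_kp^{1/4}$ for admissible $k$.
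\end{rmk}

\section{The classical groups: proof of Theorem~\ref{thm-class}}

In this section $\Gamma$ is $\Gamma_0(N)$, $\Gamma_1(N)$ or $\Gamma(N)$. Let $\fL$ be the Lie ring of $\smat ABC{-A^t}\in\fg(\z)$ such that, modulo $N$, respectively $C\equiv0$, or $A\equiv C\equiv0$, or $A\equiv B\equiv C\equiv0$. For $G=g^{-1}\Gamma g$ put $\fL_G=g^{-1}\fL g$. Then $(2n)!\log\gamma\in\fL_G$ for unipotent $\gamma\in G$, and $S\in\sS_G$ if and only if $x_S\in\fL_G$.

\subsection{Reduction to a local problem}
\begin{lem}\label{lem-T}
Let $Z$ be any peak of weight $k$ for $G$, with $Y=RR^t$. Then there is $T\in\Lambda_G$ with $R^tTR=\frac k{4\pi}1_n+O(\sqrt k)$.
\end{lem}

\begin{proof}
Apply Lemmas~\ref{lem-hol} and~\ref{lem-round} to the form $S\mapsto\frac k{4\pi}\tr(Y^{-1}S)$ on $\sS_G$, with the norm $\|x_S\|_Z$. The resulting $T$ is positive definite because $k$ is large.
\end{proof}

Let $\Delta_i$ denote the leading principal minor of size $i$. The group $\Sp$ acts on $\bigwedge^j\fg$ by conjugation.

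\begin{lem}\label{lem-kempf}
There is a finite set $\mathcal Q$ of non-constant homogeneous integral polynomials on the spaces $\bigwedge^j\fg$ with the following property. Let $\mathfrak w\subset\fn$ be a rational subalgebra of dimension $j\ge1$, and let $w$ be a rational generator of $\bigwedge^j\mathfrak w$. After conjugation by a suitable element of $\Gamma_n$ we still have $\mathfrak w\subset\fn$, and there are $Q\in\mathcal Q$ and integers $m_i\ge0$ such that $Q(w)\ne0$ and
\[
Q(bw)=Q(w)\prod\nolimits_{i=1}^n\Delta_i(R)^{m_i}\qquad\text{for all }b=t(X)m(R)\in\mathsf B.
\]
\end{lem}

\begin{proof}
The orbit closure of $w$ contains $0$. Kempf \cite{Ke} attaches to such a vector its optimal destabilising one-parameter subgroups $\lambda$. They all define the same parabolic subgroup $P(\lambda)$, and each maximal torus of $P(\lambda)$ contains one of them. The group $P(\lambda)$ is defined over $\Q$ and contains the stabiliser of $w$. In particular it contains $\exp\mathfrak w$.

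Choose a rational Borel subgroup of $P(\lambda)$ containing $\exp\mathfrak w$, and conjugate it to $\mathsf B$ by an element of $\Gamma_n$. We may then take $\lambda$ diagonal and dominant. Let $V$ be the lowest weight space of $\lambda$ in which $w$ has a non-zero component $\bar w$. The group $P(\lambda)$ acts on $V$ through its Levi quotient, and the $V$-component of $bw$ is $b\bar w$.

By Ramanan and Ramanathan \cite[Proposition 1.12]{RR}, there is a non-constant homogeneous polynomial $Q$ on $V$ with $Q(\bar w)\ne0$ and $Q(bv)=\chi(b)Q(v)$. Here $\chi$ is a positive multiple of the character dual to $\lambda$. It is dominant, so $\chi(b)=\prod\Delta_i(R)^{m_i}$ with $m_i\ge0$. We compose $Q$ with the projection to $V$.

The primitive $\lambda$ and the space $V$ depend only on the set of torus weights occurring in $w$. So there are finitely many cases. In each case the semi-invariants of this type are spanned by integral ones, and finitely many of these have the same common zeros as all of them.
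\end{proof}

Let $O$ be the valuation ring of $\overline\Q_p$. We use matrix entries as coordinates on $\fg$, and the induced coordinates on its exterior powers.

\begin{prop}\label{prop-local}
Let $\delta_p\ge1$ be given for $p\mid N$. Suppose that for every $g\in\Gamma_n$ and $p\mid N$ there is $g_p\in\Sp(\overline\Q_p)$, with $g_pE=gE$, such that $\mathfrak M=g_p^{-1}(\fL\otimes O)g_p$ satisfies:
\begin{enumerate}
\item[(a)] $x_S\in\mathfrak M$ for all $S\in\Sym_n(O)$;
\item[(b)] all coordinates of exterior products of elements of $\mathfrak M\cap\mathfrak p$ have absolute value at most $\delta_p$.
\end{enumerate}
Then $\size\Gamma\ll k^{3d/2}\prod_{p\mid N}\delta_p$.
\end{prop}

\begin{proof}
Let $Z$ be a reduced peak for a conjugate $G$. Let $L\subset\fL_G\cap\fn$ be the Lie ring generated by the $(2n)!\log\gamma$, where $\gamma\in G$ is unipotent and $\|\log\gamma\|_Z\le k^{-1/2}$. If $L=0$, then $\nu_k(Z)\ll1$. Otherwise let $j$ be its rank and $w$ the exterior product of a basis. Since $\|[x,x']\|_Z\le2\|x\|_Z\|x'\|_Z$, the lattice $L$ is spanned by vectors of length $O(k^{-1/2})$. Minkowski's second theorem and Lemma~\ref{lem-unip}(d) give
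\begin{equation}\label{covol}
\nu_k(Z)\ll k^{-j/2}\|w\|_Z^{-1}.
\end{equation}

Conjugate $G$, $Z$ and $L$ as in Lemma~\ref{lem-kempf}, and write the new group as $G=g^{-1}\Gamma g$. The point $Z$ is still a peak, so Lemma~\ref{lem-T} provides $T\in\Lambda_G$. Consider the non-zero rational number
\[
I=Q(w)^2\prod\nolimits_i\Delta_i(2T)^{m_i}.
\]
For $b=t(X)m(R)\in\mathsf B$ over any extension of $\Q$, we have
\begin{equation}\label{inv}
I=Q(b^{-1}w)^2\prod\nolimits_i\Delta_i(2R^tTR)^{m_i}.
\end{equation}

Let $e=\deg Q$. The element $m(\tau1_n)$ acts by $\tau^2$ on the $d$-dimensional space of the $x_S$, and trivially on a complement in $\fn$. Comparing degrees in $\tau$ gives
\[\textstyle\sum_i im_i\le2e\min(j,d)\le e(j+d).\]
Taking $b=b_Z$ in \eqref{inv}, we find $|I|\ll\|w\|_Z^{2e}k^{e(j+d)}$.

For $p\nmid N$, both $w$ and $2T$ are $p$-integral, so $|I|_p\le1$. For $p\mid N$ take $b=g^{-1}g_p\in\mathsf P(\overline\Q_p)$. Right multiplication by $m(\mathrm{GL}_n(O))$ preserves (a) and (b), so we may assume $b\in\mathsf B$. By (a), $RSR^t\in\sS_G\otimes O$ for all integral $S$. Hence $2R^tTR$ is integral. By (b), $|Q(b^{-1}w)|_p\le\delta_p^e$. Thus $|I|_p\le\delta_p^{2e}$.

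The product formula now gives $\|w\|_Z^{-1}\ll k^{(j+d)/2}\prod\delta_p$. Insert this in \eqref{covol} and apply Proposition~\ref{prop-peak}.
\end{proof}

\subsection{Upper bounds in (i) and (ii)}
Fix $p\mid N$ and put $\varpi=\sqrt N\in O$. For $\Gamma(N)$ we may take $g_p=g\,m(\varpi1_n)$ and $\delta_p=1$. This recovers the upper bound of \cite[Theorem 1.6]{Da}, and shows that the lower bound $k^{3d/2}$ of Theorem~\ref{thm-sharp} is attained in every level.

In the other two cases we first move the Lagrangian $gE$ by the normaliser of $\fL\otimes O$, which is harmless. The normaliser contains the elements of $\Sp(\z_p)$ with $C\equiv0\bmod N$. It also contains the Fricke element $\smat0{-1/\varpi}\varpi0$.

\emph{The group $\Gamma_0(N)$.} Let $gE$ be spanned by the columns of $\binom AC$. By row and column operations we may assume $C\equiv\diag(1,0)\bmod p$. Then $A\equiv\smat{A_1}0*{A_4}$ with $A_1$ symmetric and $A_4$ invertible. Applying $t(\diag(1-A_1,0))$ makes $A$ invertible over $\z_p$. So we may take $A=1_n$ and $C$ symmetric. By the Jordan decomposition over $\z_p$, we may further assume that
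\[
C=\diag(C_+,C_-),\qquad C':=\diag(C_+,-NC_-^{-1})\equiv0\bmod\varpi.
\]
Let $n_\pm$ be the sizes of the two blocks. Let $\theta$ act as the Fricke element on the indices of $C_-$, and trivially on the others. Then $g_p=\theta\smat10{C'}1$ carries $E$ to the required Lagrangian.

Put $\fL'=\theta^{-1}(\fL\otimes O)\theta$. Entries with both indices in one block satisfy the same conditions in $\fL'$ as in $\fL\otimes O$. For $i$ in the first block and $j$ in the second, the new entries $(b_{ij},a_{ij},a_{ji},c_{ij})$ are, up to sign,
\[(a_{ij}/\varpi,\ \varpi b_{ij},\ c_{ij}/\varpi,\ \varpi a_{ji}).\]
So in $\fL'$ the mixed entries of $B$ range over $\varpi^{-1}O$, and those of $A$ and $C$ over $\varpi O$.

It follows that $\fL'$ contains $\smat{-SC'}S{-C'SC'}{C'S}$ for every integral $S$. This is (a). Only $n_+n_-$ coordinates of $\fL'$ can be non-integral, each with denominator $\varpi$. Since $\smat10{C'}1\in\Sp(O)$ and $n_+n_-\le r(n-r)$, (b) holds with $\delta_p=|N|_p^{-r(n-r)/2}$.

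\emph{The group $\Gamma_1(N)$, $N$ square-free.} By the Bruhat decomposition modulo $p$, we may assume $gE=\langle e_1,\dots,e_s,f_{s+1},\dots,f_n\rangle$. Up to a permutation, the Fricke element exchanges $s$ and $n-s$. So we may assume $s\le r$. Let $\theta_s$ send $(e_j,f_j)$ to $(f_j,-e_j)$ for $j>s$ and fix the other basis vectors.

The lattice $\theta_s^{-1}\fL\theta_s$ lies between $N\fg(\z)$ and $\fg(\z)$. Its $B$-entries are divisible by $N$ outside the upper left $s\times s$ block. Hence $g_p=\theta_s\,m(\varpi1_n)$ satisfies (a), and (b) with $\delta_p=p^{r(r+1)/2}$.

\subsection{Lower bounds in (i) and (ii)}
The stabiliser $G$ of $\langle f_1,\dots,f_r,e_{r+1},\dots,e_n\rangle$ modulo $N$ is conjugate to $\Gamma_0(N)$. The lattice $\sS_G$ consists of the $S$ whose upper left $r\times r$ block is divisible by $N$. Taking $T=\diag(N^{-1}1_r,1_{n-r})$ gives
\[\cg\ge N^{r(n+1)/2-r(r+1)/2}=N^{r(n-r)/2}.\]
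For even $k$, (i) now follows from Theorem~\ref{thm-sharp}.

Let $k$ be odd, so that $n=2r$. Fix a positive integral matrix $T_1$ of size $r$ whose only automorphs are $\pm1$. For large $N$ put
\[
T_*=\diag(T_1/N,T_1),\qquad V=\smat{1_r}0{1_r}{3\cdot1_r},\qquad T=V^tT_*V\in\Lambda_G,\qquad Z=\tfrac{ik}{4\pi}T^{-1}.
\]
Let $\gamma\in G$ move $Z$ by at most $k^{-2/5}$. Then $|J(\gamma,Z)|$ is close to $1$, and $Y\gg k1_n$. So $\gamma=t(S)m(U)$ by \eqref{eis}, and $U'=VUV^{-1}$ preserves $T_*$ up to factors $1+O(k^{-2/5})$.

In block notation this gives $U'_{21}\ll N^{-1/2}$ and $U'_{12}\ll N^{1/2}$. But $3U'$ is integral, and $3U'_{12}=U_{12}\equiv0\bmod N$ because $\gamma\in G$. So both blocks vanish. The diagonal blocks of $U'$ are then $U_{11}$ and $U_{22}$. They must be automorphs of $T_1$, hence $\pm1$. The equation $VU=U'V$ gives $U_{11}+3U_{21}=U_{22}$, so $U=\pm1_n$.

Thus $\gamma=\pm t(S)$ with $S\in\sS_G$. Since $n$ is even, \eqref{phase} gives
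\[\arg h(\gamma,Z)^k\equiv2\pi\tr(TS)+O(k^{-1/5})\equiv O(k^{-1/5})\bmod2\pi.\]
Lemma~\ref{lem-pos} and \eqref{transl} give the lower bound. For bounded $N$, argue in the same way with a fixed integral $T$ of size $n$ whose only automorphs are $\pm1$.

For (ii) take $G=\theta_r^{-1}\Gamma_1(N)\theta_r$. Now $\sS_G$ consists of the $S$ that are divisible by $N$ outside the upper left $r\times r$ block. So $|\sS_G|=N^{d-r(r+1)/2}$. As $n\not\equiv2\bmod4$, the bilinear form $1_n$ has a totally isotropic subspace of dimension $r$ modulo every prime. Hence there is $U\in\mathrm{SL}_n(\z)$ such that $N$ divides the upper left $r\times r$ block of $U^tU$. Then $U^tU/N\in\Lambda_G$, so $\cg\ge N^{r(r+1)/2}$. Theorem~\ref{thm-sharp} completes the proof of (ii).

\subsection{Proof of (iii)}
The conjugates of $\Gamma_1^{(2)}(p)$ are the groups
\[G=\{\gamma\in\Gamma_2\mid(\gamma-1)\mathbf F_p^4\subset E'\},\]
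where $E'\subset\mathbf F_p^4$ is a Lagrangian. A matrix $S$ lies in $\sS_G$ exactly when its columns lie in $E\cap E'$ modulo $p$.

Suppose that $E\cap E'$ is a line, spanned by $v\in\z^2$. Then $\sS_G=\z vv^t+p\,\Sym_2(\z)$ has index $p^2$. The matrices $pT$, for $T\in\Lambda_G$, are the positive integral binary forms that vanish at $v$ modulo $p$. Their discriminants are squares modulo $p$, so
\begin{equation}\label{disc}
\det T\ge D_p/(4p^2)\qquad(T\in\Lambda_G).
\end{equation}
For suitable $v$ we can take $pT=\diag(1,D_p)$. Thus $\cg\ge pD_p^{-3/2}$, which gives the lower bound.

For the upper bound let $Z$ be a reduced peak for $G$. We have $D_p\ll p^{1/3}$, for instance by \cite{Bu}. So it suffices to prove
\[\nu_k(Z)\ll k^{3/2}(p^{1/2}+pD_p^{-3/2}).\]
If $e_1\in E'$, then $\omega=1$ in \eqref{omega}, and we are done. Otherwise $p\mid u_{12}$ in \eqref{box}, because $(\gamma-1)e_2=u_{12}e_1$. By \eqref{height}, $u_{12}\ll\sqrt p$, so $U$ takes boundedly many values. It remains to count the $S\in\sS_G$ with $\|x_S\|_Z\ll k^{-1/2}$. If $E\cap E'=0$, then $p\mid S$, and there are $O(k^{3/2})$ of them by \eqref{height}.

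So let $E\cap E'$ be a line, and take $T$ from Lemma~\ref{lem-T}. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $\sS_G$ for the norm given by $|S|^2=\tr(TSTS)\asymp k^2\|x_S\|_Z^2$. Then $\lambda_1\lambda_2\lambda_3\asymp p^2\det(T)^{3/2}$, and
\begin{equation}\label{minima}
\nu_k(Z)\ll\prod_{j=1}^3\Big(1+\frac{\sqrt k}{\lambda_j}\Big)\ll k^{3/2}\Big(1+\frac1{\lambda_1}+\frac{\max(1,\lambda_3)}{p^2\det(T)^{3/2}}\Big).
\end{equation}
For $S\in\sS_G$ we have $p\mid\det S$. Hence $|S|^2=\tr(TS)^2-2\det T\det S\in\frac1{2p}\z$, and $\lambda_1^{-1}\ll p^{1/2}$.

The dual lattice contains some $V\neq0$ of dual norm $O(1/\lambda_3)$. Changing its sign, we may assume that an eigenvalue $\alpha$ of $T^{-1}V$ of largest modulus is positive. Then $\alpha\ll1/\lambda_3$. Let $q\geq0$ be the largest integer with $q\alpha<1$. The eigenvalues of $1-qT^{-1}V$ lie in $(0,\alpha]$ and $(0,2)$ respectively. So $T-qV\in\Lambda_G$ and $\det(T-qV)\le2\alpha\det T$. Applying \eqref{disc} to $T$ and to $T-qV$, we get
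\[\det T\gg\max(1,\lambda_3)\,D_p/p^2.\]
The last term in the brackets of \eqref{minima} is therefore $O(pD_p^{-3/2})$. This completes the proof of Theorem~\ref{thm-class}. \qed

\end{document}
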